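\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\renewcommand{\S}{\mathcal S}
\renewcommand{\P}{\mathcal P}
\newcommand{\TXP}{\T(X,\P)}
\newcommand{\EXP}{\E(X,\P)}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Idempotent generation in the endomorphism monoid of a uniform partition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
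Let $\P$ partition a finite set $X$ into $m$ blocks of size $n\geq2$, and let $S$ be the monoid generated by the idempotent transformations of $X$ that preserve $\P$. Dolinka and East found the rank and idempotent rank of $S$, proved that every idempotent generating set contains one of minimum size, and classified and counted the latter. We give a short proof of these results. Points and blocks are handled by one argument, which follows the cell missing from an image along a product of idempotents and yields a criterion for an arbitrary set of idempotents to generate $S$. We assume neither the structure of $S$ nor Howie's theorems on the full transformation semigroup, which come out as the case $m=1$.
\end{abstract}

\section{Introduction}

For a subset $U$ of a monoid $M$, let $\la U\ra$ be the submonoid it generates and $E(U)$ the set of its idempotents. The least size of a generating set of $M$ is its \emph{rank}, $\rank(M)$. The least size of a generating set contained in $E(M)$, if there is one, is its \emph{idempotent rank}, $\idrank(M)$. As in \cite{DE}, a \emph{minimal} idempotent generating set is one of size $\idrank(M)$.

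Write $\T_n$ and $\S_n$ for the full transformation semigroup and the symmetric group of degree $n$, and put $\E_n=\la E(\T_n)\ra$. Howie proved that $\E_n=\{1\}\cup(\T_n\sm\S_n)$ \cite{H66}, and that for $n\geq3$ its minimal idempotent generating sets correspond to strongly connected tournaments \cite{H78}. These tournaments had been counted by Wright \cite{W}. By work of Gomes and Howie \cite{GH}, the rank and idempotent rank of $\E_n$ coincide.

Given a partition $\P$ of a finite set $X$, the transformations that send each block into a block form a monoid $\TXP$, studied by Pei \cite{P}. For uniform $\P$, Ara\'ujo and Schneider \cite{AS} found its rank, and Dolinka and East \cite{DE} treated the submonoid
\[
\EXP=\la E(\TXP)\ra .
\]
Their main results are \cite[Theorems 4.7 and 4.11]{DE}. The extension to non-uniform partitions by Dolinka, East and Mitchell \cite{DEM} takes these two theorems as input. Feng et al.\ \cite{F+} later computed the rank and idempotent rank of certain singular wreath products, among them the subsemigroup $\S_n\wr(\T_m\sm\S_m)$ of $\EXP$.

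The aim of this note is a simpler proof of both theorems. We obtain:
\begin{enumerate}[(i)]
\item a criterion for a set of idempotents to generate $\EXP$ (Proposition \ref{crit});
\item the rank and idempotent rank of $\EXP$ (Theorem \ref{rank});
\item the classification and enumeration of the minimal idempotent generating sets, and the fact that every idempotent generating set contains one (Theorem \ref{enum});
\item as a supplement, the description of the elements of $\EXP$ (Proposition \ref{struct}).
\end{enumerate}

The proof in \cite{DE} starts from (iv) and the theorems on $\E_n$ quoted above. It then needs a case analysis to show that the proposed sets generate, an induction on shortest factorisations, and a procedure that repeatedly exchanges generators until a digraph becomes strongly connected \cite[Lemmas 4.6, 4.9 and 4.10]{DE}. We use none of these. Instead we regard points and blocks alike as \emph{cells}, and observe that an idempotent carrying the complement of one cell bijectively onto the complement of another must be one of the standard generators (Lemma \ref{hole}). Factorisations of these generators then give paths in a digraph, and paths give factorisations. This proves (i), and (ii) and (iii) follow by deleting edges. No result is quoted without proof; known ingredients are credited where they occur.

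\section{Preliminaries on digraphs}

Our digraphs are finite and may have parallel edges. A digraph is \emph{strong} if there is a directed path from each vertex to each other vertex, and \emph{connected} if this holds when directions are ignored. The first lemma is the main step in Boesch and Tindell's version of Robbins's theorem \cite{BT}; compare \cite[Proposition 2.8]{DE}.

\begin{lemma}\label{delete}
Suppose a strong digraph $\Gamma$ has edges $a\to b$ and $b\to a$, and the digraph $\Gamma'$ obtained by deleting both is connected. Then one of the two can be deleted from $\Gamma$ so that it remains strong.
\end{lemma}

\begin{proof}
A path in $\Gamma'$ from $a$ to $b$, or from $b$ to $a$, makes one of the two edges redundant, so suppose there is no such path. For any vertex $v$, shortest paths in $\Gamma$ from $\{a,b\}$ to $v$ and from $v$ to $\{a,b\}$ lie in $\Gamma'$. Their concatenation must end where it starts, so $v$ is in the strong component of $a$ or of $b$ in $\Gamma'$. As $\Gamma'$ is connected, some edge joins these two components. This gives a path of the excluded kind.
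\end{proof}

Call a digraph \emph{semicomplete} if it has no loops or parallel edges and any two vertices are joined in one or both directions. Let $w_{rk}$ count the strong semicomplete digraphs on $\{1,\ldots,r\}$ in which exactly $k$ pairs are joined in both directions, and put $W_r(t)=\sum_kw_{rk}t^k$. Thus $W_r(0)$ counts strong tournaments. The recurrences of \cite{W} and \cite[Theorem 2.6]{DE} are the constant term and the general coefficient of the following identity, which has the same proof.

\begin{lemma}\label{rec}
For $r\geq1$ we have $\displaystyle W_r(t)=(t+2)^{\binom r2}-\sum_{s=1}^{r-1}\binom rs W_s(t)\,(t+2)^{\binom{r-s}2}$.
\end{lemma}

\begin{proof}
Give a semicomplete digraph with $k$ doubly joined pairs the weight $t^k$; the total weight is $(t+2)^{\binom r2}$. Each such digraph has a unique strong component that no edge enters, and the digraph on the remaining vertices is an arbitrary semicomplete one. Sort by the size $s$ of this component.
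\end{proof}

\section{Preliminaries on $E(\TXP)$}

From now on $\P$ has $m\geq1$ blocks, each of size $n\geq2$, and we put $E=E(\TXP)$ and $S=\EXP$. Maps act on the right. Recall that a transformation is idempotent exactly when it fixes its image pointwise, and that $\ker(f)\sub\ker(fg)$ and $\im(fg)\sub\im(g)$.

A \emph{cell} is a block or a singleton subset of $X$. The cells fall into $m+1$ \emph{families}: the blocks form one family, and the singletons within each block form another. For distinct cells $A$ and $B$, a \emph{move from $A$ to $B$} is an element of $\TXP$ that maps $A$ bijectively onto $B$ and fixes $X\sm A$ pointwise. Then $A$ and $B$ are in the same family: they have equal size, and if they are singletons the move fixes another point of the block containing $A$. Conversely, every bijection between two cells of a family gives a move. We speak of \emph{point moves} and \emph{block moves}.

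A move $e$ from $A$ to $B$ is an idempotent with image $X\sm A$. Its non-trivial kernel classes are the pairs $\{x,xe\}$ with $x\in A$, and
\begin{equation}\label{slide}
\text{$e$ maps $X\sm B$ bijectively onto $X\sm A$.}
\end{equation}
The inverse bijection $B\to A$ gives the \emph{reverse} move $e^*$, which has the same kernel and satisfies $ee^*=e^*$. There are $m\binom n2$ pairs $\{e,e^*\}$ of point moves and $n!\binom m2$ pairs of block moves.

The moves are the generators of \cite[Corollary 4.2]{DE}. To see that they generate, we factorise an idempotent directly, as in \cite[Proposition 3.3]{DEM}.

\begin{lemma}\label{gen}
Every element of $S$ is a product of moves.
\end{lemma}

\begin{proof}
It is enough to consider $f\in E$. For a block $C$, let $C'$ be the block containing $Cf$; since $f$ fixes $Cf$, we have $(C')'=C'$. Choose $T_C\sub C$ that $f$ maps bijectively onto $Cf$, and extend this bijection to a bijection $\phi_C\colon C\to C'$. When $C'=C$, take $T_C=Cf$ and $\phi_C=1$.

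First, for each $C$ and each $x\in C\sm T_C$, apply the point move sending $x$ to the point of $T_C$ with the same image under $f$. Then, for each $C\neq C'$, apply the block move given by $\phi_C$. Within each round no move ends at a cell where another starts. So the first round takes any $x\in C$ to the $y\in T_C$ with $yf=xf$, and the second takes $y$ to $y\phi_C=xf$.
\end{proof}

Next comes the usual inspection of first and last factors; compare \cite[Lemma 4.4]{DE} and \cite[Lemma 3.6]{DEM}.

\begin{lemma}\label{ends}
Let $e$ be a move, and let $U$ be any generating set of $S$.
\begin{enumerate}[\upshape(i)]
\item Some element of $U$ has the same kernel as $e$.
\item If $e$ is a point move, some element of $U$ has the same image as $e$.
\item The only elements of $E$ with the same kernel as $e$ are $e$ and $e^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=u_1\cdots u_k$ with each $u_t\in U\sm\{1\}$. By Lemma \ref{gen}, each $u_t$ is a non-empty product of moves.

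(i) If $d$ is the first move in $u_1$, then $\ker(d)\sub\ker(u_1)\sub\ker(e)$. A point move identifies one pair of points, lying in a single block, while a block move identifies $n$ pairs, none lying in a single block. So $d$ and $e$ are of the same type, and the three kernels are equal.

(ii) The map $u_k$ is not surjective, and its image contains $\im(e)$, which omits only one point.

(iii) Say $e$ is from $A$ to $B$. An idempotent $u$ sends each of its kernel classes to a point of that class. Suppose $u\in E$ and $\ker(u)=\ker(e)$. If $u$ fixes a point of the cell $B$, then $Bu\sub B$, so $u=e$. Otherwise $u$ sends each pair $\{x,xe\}$ to its point in $A$, so $u=e^*$.
\end{proof}

The key observation is a converse to \eqref{slide}.

\begin{lemma}\label{hole}
Suppose $u\in E$ is injective on $X\sm B$, where $B$ is a cell. Then $(X\sm B)u=X\sm A$ for a cell $A$, and either $A=B$ or $u$ is a move from $A$ to $B$.
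\end{lemma}

\begin{proof}
If $B$ is a singleton, then $(X\sm B)u$ omits exactly one point. If $B$ is a block, then $u$ maps the other blocks onto $m-1$ distinct blocks. So $A$ is a cell of the same size as $B$. Suppose $A\neq B$, so that $A$ and $B$ are disjoint. Being idempotent, $u$ fixes $X\sm A$ pointwise. The bijection $X\sm B\to X\sm A$ is therefore the identity on $X\sm(A\cup B)$, and must take $A$ onto $B$.
\end{proof}

\section{The semigroup $\EXP$}

For $U\sub E$ and a family $\F$, let $\Gamma_\F(U)$ be the digraph with vertex set $\F$ and one edge $A\to B$ for each move in $U$ from $A$ to $B$. Elements of $U$ that are not moves are ignored.

\begin{prop}\label{crit}
A set $U\sub E$ generates $S$ if and only if
\begin{enumerate}[\upshape(G1)]
\item $U$ contains $e$ or $e^*$, for every move $e$; and
\item $\Gamma_\F(U)$ is strong, for every family $\F$.
\end{enumerate}
\end{prop}

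\begin{proof}
Suppose $\la U\ra=S$. Parts (i) and (iii) of Lemma \ref{ends} give (G1). For (G2), take distinct $A,B\in\F$ and write a move from $A$ to $B$ as $u_1\cdots u_k$ with each $u_t\in U$. By \eqref{slide}, every prefix of this product is injective on $X\sm B$. Repeated use of Lemma \ref{hole} gives cells $B=B_0,B_1,\ldots,B_k=A$ with
\[
(X\sm B)u_1\cdots u_t=X\sm B_t,
\]
where either $B_t=B_{t-1}$ or $u_t$ is a move from $B_t$ to $B_{t-1}$. Read backwards, these cells trace a walk from $A$ to $B$ in $\Gamma_\F(U)$.

Conversely, assume (G1) and (G2). By Lemma \ref{gen}, it suffices to show that $e\in\la U\ra$ whenever $e$ is a move, say from $A$ to $B$, with $e^*\in U$. Take a path $A=B_k\to\cdots\to B_0=B$, and let $u_t\in U$ be a move from $B_t$ to $B_{t-1}$. By \eqref{slide}, the factors of $g=e^*u_1\cdots u_k$ give bijections
\[
X\sm A\longrightarrow X\sm B_0\longrightarrow X\sm B_1\longrightarrow\cdots\longrightarrow X\sm B_k=X\sm A.
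\]
So $g$ permutes $X\sm A=\im(e)$, and $eg^q=e$ for some $q\geq1$. But $ee^*=e^*$ gives $eg=g$. Hence $e=g^q\in\la U\ra$.
\end{proof}

\begin{rem}
For $m=1$ this is Howie's criterion \cite{H78}; for the reversal of an edge lying on a cycle, see also \cite[Section 1]{CCGM}. Reading products of idempotents as paths is familiar from Graham--Houghton graphs \cite{EG,G}. Passing to a power to obtain an idempotent is also standard: it is used for two blocks in \cite[Lemma 4.6]{DE}, and for linear projections in \cite{Fa}.
\end{rem}

Call a set of moves \emph{reduced} if it contains exactly one member of each pair $\{e,e^*\}$, except that for $n=2$ it is to contain all the point moves. A reduced set has size $m\rho_n+n!\binom m2$, where $\rho_2=2$ and $\rho_n=\binom n2$ for $n\geq3$.

\begin{lemma}\label{reduce}
Every idempotent generating set of $S$ contains a reduced generating set.
\end{lemma}

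\begin{proof}
Pass to a generating subset $U$ from which no element can be removed. By Proposition~\ref{crit}, it consists of moves and satisfies (G1) and (G2). If $n=2$, then (G2) forces it to contain all the point moves. So if $U$ is not reduced, it contains both a move $e$ from $A$ to $B$ and its reverse, where $e$ is a block move or $n\geq3$.

Delete these two edges from their digraph. By (G1), all other pairs of vertices remain adjacent. Moreover, $A$ and $B$ are still adjacent if they are blocks, since $n!\geq2$, and otherwise they have a common neighbour, since $n\geq3$. By Lemma \ref{delete}, one of $e,e^*$ can be removed from $U$ without losing (G2). This also keeps (G1), a contradiction.
\end{proof}

The two theorems of Dolinka and East now follow.

\begin{thm}\label{rank}
We have $\rank(S)=\idrank(S)=m\rho_n+n!\binom m2$.
\end{thm}

\begin{proof}
Lemma \ref{reduce}, applied to $E$, gives an idempotent generating set of this size. Now let $U$ be any generating set. By Lemma \ref{ends}, distinct pairs $\{e,e^*\}$ have distinct kernels, and all these kernels occur in $U$. So $U$ has at least $n!\binom m2$ elements with image of size $mn-n$, and at least $m\binom n2$ with image of size $mn-1$. By Lemma \ref{ends}(ii), it also has at least $mn$ of the latter kind. As $\rho_n=\max\{n,\binom n2\}$, the lower bound follows.
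\end{proof}

\begin{thm}\label{enum}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Each idempotent generating set of $S$ has a subset that is a minimal idempotent generating set.
\item The minimal idempotent generating sets are exactly the reduced sets satisfying \textup{(G2)}.
\item With $\sigma_2=1$ and $\sigma_n=W_n(0)$ for $n\geq3$, their number is
\[
\sigma_n^m\,W_m(2^{n!}-2)=\sigma_n^m\sum_{k=0}^{\binom m2}w_{mk}(2^{n!}-2)^k.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Reduced sets satisfy (G1) and, by Theorem \ref{rank}, have size $\idrank(S)$. So (i) and (ii) follow from Lemma \ref{reduce} and Proposition \ref{crit}.

For (iii), the moves are chosen independently in each family. Within a block we choose a strong tournament, or both moves if $n=2$; this gives $\sigma_n^m$. Between two blocks there are $n!$ pairs $\{e,e^*\}$, and so $2^{n!}$ choices. One choice uses only the first direction, one uses only the second, and $2^{n!}-2$ use both. Merging parallel edges thus produces a semicomplete digraph on $\P$, and one with $k$ doubly joined pairs arises in $(2^{n!}-2)^k$ ways. Merging does not affect whether the digraph is strong.
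\end{proof}

For instance, Lemma \ref{rec} gives $W_2(t)=t$ and $W_3(t)=t^3+6t^2+6t+2$. The counts for $(m,n)=(2,2),(3,2),(2,3),(3,3)$ are then $2$, $46$, $248$ and $2094128$, as tabulated in \cite{DE}.

The description of $S$ in \cite[Proposition 4.1]{DE} was not needed above, but it too can be proved with cells. We adapt the argument for $\T_n$ in Ara\'ujo \cite{A}, in which three idempotents simulate a transposition.

\begin{prop}\label{struct}
Let $S_1$ consist of the maps that send each block into itself, either identically or non-bijectively, and let $S_2$ consist of the elements of $\TXP$ whose image is disjoint from some block. Then $S$ is the disjoint union of $S_1$ and $S_2$.
\end{prop}

\begin{proof}
The two sets are clearly disjoint. A product of point moves lies in $S_1$. A product involving a block move induces a non-bijective map of $\P$, so lies in $S_2$. Hence $S\sub S_1\cup S_2$.

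An \emph{exchange} in a family $\F$ is a permutation $\tau$ of $X$ that interchanges two cells $A,B\in\F$ and fixes all other points. Suppose the image of $g\in S$ avoids a cell $H\in\F$. On $X\sm H$, the map $\tau$ agrees with a single move if $H\in\{A,B\}$, and otherwise with a product of three moves, from $A$ to $H$, from $B$ to $A$ and from $H$ to $B$. So $g\tau\in S$, and its image avoids $H\tau$. By induction, $g\pi\in S$ for every product $\pi$ of exchanges in $\F$.

A non-bijective transformation of one block is a non-surjective idempotent followed by transpositions. Extended by the identity, it therefore lies in $S$, and so $S_1\sub S$.

Now let $f\in S_2$. Factorising block by block, write $f=eh$, where $e\in E$ sends each block into itself and $h$ maps each block bijectively onto a block. Choose a union of blocks $Y\neq X$ that $h$ maps bijectively onto $\im(h)$, and extend $h|_Y$ to a unit $\pi$ of $\TXP$. Then $h\pi^{-1}$ has image $Y$ and fixes it pointwise, so $g=eh\pi^{-1}$ lies in $S$ and its image avoids a block. Exchanges in $\P$ induce all transpositions of blocks, and any permutation of a single block is a product of two of them. So $\pi$ is a product of such exchanges, and $f=g\pi\in S$.
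\end{proof}

\begin{rem}
We finish by matching Theorem \ref{enum}(ii) with the formulation in \cite{DE}. There the blocks are $C_i=\{i\}\times\{1,\ldots,n\}$, the idempotent $e_{ij}\in\T_m$ sends $j$ to $i$, and $e_{ij;f}$ is the block move $(j,x)\mapsto(i,xf)$ for $f\in\S_n$, with reverse $e_{ji;f^{-1}}$. Apply the one-block case of our results to $\T_n$ and $\T_m$. Theorem \ref{enum}(ii) then says that, for $m\geq2$, a set $U$ of moves is a minimal idempotent generating set of $S$ precisely when:
\begin{enumerate}[(a)]
\item its point moves in each block form a minimal idempotent generating set of $\E_n$;
\item for $i<j$, the sets $A_{ij}=\{f:e_{ij;f}\in U\}$ and $B_{ij}=\{f:e_{ji;f^{-1}}\in U\}$ are complementary in $\S_n$; and
\item $V=\{e_{ij}:e_{ij;f}\in U\text{ for some }f\}$ generates the semigroup $\T_m\sm\S_m$.
\end{enumerate}
Here $A_{ij}$ and $B_{ij}$ are both non-empty exactly when $e_{ij},e_{ji}\in V$. These are the sets of \cite[Lemma 4.6 and Theorem 4.7]{DE}.
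\end{rem}

\end{document}
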